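\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\vol}{vol}

\title[Hyperbolicity and nilpotent fundamental groups]{Hyperbolicity of all tame almost complex structures on symplectic manifolds with nilpotent fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the symplectic form of a closed manifold has a bounded primitive on the universal cover, then every tame almost complex structure is Kobayashi hyperbolic. We show that the converse fails in every dimension $2n\geq4$.

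Our examples have two-step nilpotent fundamental group, and every primitive of the lifted form grows at least linearly. Nevertheless, they contain no non-constant entire quasiregular curve of any distortion. For $2n\geq 6$, no example has virtually abelian fundamental group.

The construction rests on a realization theorem for symplectic four-manifolds which prescribes the fundamental group and the symplectic class simultaneously.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and the main theorem}

Let $(X,\omega)$ be a closed symplectic manifold. An almost complex structure $J$ on $X$ is \emph{tame} if $\omega(v,Jv)>0$ for all $v\neq0$. By the almost complex version of Brody's theorem \cite{KO}, $(X,J)$ is Kobayashi hyperbolic exactly when every $J$-holomorphic map $\C\to X$ is constant.

The symplectic form alone can decide hyperbolicity. Bangert \cite{Bangert} proved that no tame structure on the standard symplectic torus is hyperbolic; see Cattalani \cite{Cattalani} and Nguyen \cite{Nguyen} for recent extensions. In the opposite direction, we have the criterion behind Gromov's K\"ahler hyperbolicity \cite{Gromov91}: \emph{if the lift of $\omega$ to the universal cover has a bounded primitive, then every tame structure is hyperbolic.} A manifold with such a primitive is called \emph{symplectically hyperbolic} \cite{Polterovich,Kedra}. Its fundamental group is non-amenable.

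Sikorav and Gromov \cite[Section IV]{Gromov00} suggested that hyperbolicity should be understood in symplectic terms; see the introduction of \cite{Cattalani}. A basic question in this programme is whether the criterion above is the whole explanation:
\begin{quote}
\emph{If every tame structure on $(X,\omega)$ is hyperbolic, is $(X,\omega)$ symplectically hyperbolic? Is $\pi_1(X)$ at least non-amenable?}
\end{quote}
For products of surfaces the answer is positive. This is Cattalani's solution \cite{Cattalani} of a problem of Ivashkovich and Rosay. We prove that in general both answers are negative.

The result is best stated for the quasiregular curves of Pankka \cite{Pankka}. Fix a metric on $X$ compatible with $\omega$. Given an oriented Riemannian surface $\Sigma$ and $K\geq1$, a continuous map $u\in W^{1,2}_{\mathrm{loc}}(\Sigma,X)$ is a \emph{$K$-quasiregular curve} if
\begin{equation}\label{eq:qr}
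 \|Du\|^2\leq K\star u^*\omega\quad\text{almost everywhere.}
\end{equation}
If $J$ is tame, then $|v|^2\leq K\omega(v,Jv)$ for some $K$ and all $v$. Thus all $J$-holomorphic maps satisfy \eqref{eq:qr} with this $K$.

\begin{theorem}\label{thm:main}
For every $n\geq2$, there is a closed connected symplectic $2n$-manifold $(X,\omega)$ with the following properties.
\begin{enumerate}
\item For every $K\geq 1$, all $K$-quasiregular curves $\C\to(X,\omega)$ are constant. In particular, every tame almost complex structure is Kobayashi hyperbolic.
\item The group $\pi_1(X)$ is torsion-free and two-step nilpotent.
\item There is $c>0$ such that every primitive $\beta$ of the lift of $\omega$ to the universal cover satisfies $\sup_{B_R}|\beta|\geq cR$ on every ball $B_R$ of radius $R\geq1$. In particular, $(X,\omega)$ is not symplectically hyperbolic.
\end{enumerate}
\end{theorem}

The analytic part of the proof follows the weak limit method of Prywes \cite{Prywes}, Heikkil\"a--Pankka \cite{HP}, and, for curves, Heikkil\"a \cite{Heikkila}. We rescale a curve on discs carrying a large amount of energy. The normalized pullbacks of closed one-forms then converge weakly, and the limits satisfy the relations of the cohomology ring pointwise. We arrange that these relations force the symplectic area to vanish. The new point is that this can happen on a closed symplectic manifold with nilpotent fundamental group.

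\subsection{Prescribing the group and the symplectic class}

Gompf \cite{Gompf95} realized every finitely presented group as the fundamental group of a symplectic four-manifold. His method uses symplectic tori, which are excluded by Theorem \ref{thm:main} (1). We use the following result instead. Here $\eta\oplus\eta$ is the sum of the pullbacks of $\eta$ under the two projections.

\begin{theorem}\label{thm:realization}
Let $Y$ be a connected aspherical manifold with finitely presented fundamental group, and let $\eta$ be a closed two-form on $Y$ which is not exact. Then there are a closed connected symplectic four-manifold $(X,\omega)$ and a smooth map $f\colon X\to Y\times Y$ such that $f$ induces an isomorphism of fundamental groups and $\omega-f^*(\eta\oplus\eta)$ is exact.
\end{theorem}

The closest earlier constructions are Gompf's symplectically aspherical branched covers \cite{Gompf98} and the Lefschetz fibrations of K\k{e}dra--Rudyak--Tralle \cite{KRT}; see also \cite{IKRT}. In these constructions, the fundamental group surjects onto that of the base. We reduce the group further by Luttinger surgery \cite{Luttinger,ADK}, a use of this surgery familiar from Fintushel--Park--Stern \cite{FPS}. An action condition on the surgery curves keeps the symplectic class under control.

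\subsection{Normality, tori, and sharpness}

Ikonen and Pim \cite[Theorem 1.2]{IP} deduced from their rescaling principle that, for a closed calibrated target, the $K$-quasiregular curves on any given domain form a normal family as soon as all entire $K$-quasiregular curves are constant. This gives the first part of the next statement.

\begin{corollary}\label{cor:normal}
The manifolds constructed for Theorem \ref{thm:main} have the following properties.
\begin{enumerate}
\item For each oriented Riemannian surface $\Sigma$ and each $K\geq 1$, the $K$-quasiregular curves $\Sigma\to(X,\omega)$ form a normal family.
\item The form $\omega$ is atoroidal: $\int_{\T^2}u^*\omega=0$ for every smooth $u\colon\T^2\to X$.
\end{enumerate}
\end{corollary}

K\k{e}dra \cite{Kedra} raised the question whether atoroidality implies the existence of a bounded primitive. Brunnbauer, Kotschick, and Sch\"onlinner \cite{BKS} showed that this fails for cohomology classes. Nilpotent groups whose second homology is not generated by tori go back to Barge and Ghys \cite{BG}, and the group we use is of this kind. In our examples, the atoroidal class is represented by a symplectic form.

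The nilpotency step in Theorem \ref{thm:main} cannot be lowered when $n\geq3$. This is a short consequence of Gromov's $h$-principle.

\begin{proposition}\label{prop:sharp}
A closed connected symplectic manifold of dimension at least six with virtually abelian fundamental group has a compatible almost complex structure which is not hyperbolic.
\end{proposition}

We do not decide whether Proposition \ref{prop:sharp} holds in dimension four. Nor do we decide the question above for K\"ahler manifolds or for aspherical manifolds.

\subsection{Structure of the paper}

Section \ref{sec:prelim} introduces the nilmanifold that we use and the action of a loop. Section \ref{sec:energy} contains a universal energy bound and a Liouville theorem. Theorem \ref{thm:realization} is proved in Section \ref{sec:construction}, and the remaining results in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

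\subsection{Sobolev maps}

We write $\B(z,r)$ for open discs in $\C$, and set $\B(r)=\B(0,r)$. The energy of a Sobolev map $u$ on $U\subset\C$ is $E(u,U)=\int_U\|Du\|^2$. It is invariant under similarities of the domain. If $u$ is a continuous $W^{1,2}_{\mathrm{loc}}$ map into a closed manifold and $\theta$ is a smooth one-form on the target, then $d(u^*\theta)=u^*d\theta$ in the sense of distributions. This follows by smooth approximation in charts.

\subsection{The quaternionic Heisenberg manifold}

Let $e_1,\dots,e_4$ be the standard one-forms on $\T^4=\R^4/\Z^4$, and put $e_{ab}=e_a\wedge e_b$. Let $N\to\T^4$ be the principal $\T^3$-bundle with connection forms $\zeta_1,\zeta_2,\zeta_3$ satisfying
\begin{equation}\label{eq:structure}
 d\zeta_1=e_{12}-e_{34},\qquad d\zeta_2=e_{13}+e_{24},\qquad d\zeta_3=e_{14}-e_{23}.
\end{equation}
We use the same symbols for forms on $\T^4$ and their pullbacks to $N$. The closed manifold $N$ is aspherical. Its fundamental group $\Gamma$ is a non-abelian central extension of $\Z^4$ by $\Z^3$, so it is torsion-free and two-step nilpotent.

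The kernel of $H^2(\T^4;\R)\to H^2(N;\R)$ is spanned by the three curvature classes in \eqref{eq:structure}. Hence
\[
 \eta_N\coloneqq e_{12}
\]
is a closed form on $N$ with integral periods which is not exact.

\begin{lemma}\label{lem:plucker}
Let $\alpha_1,\dots,\alpha_4\in\R^2$ and $p_{ab}=\det(\alpha_a,\alpha_b)$. If $p_{34}=p_{12}$, $p_{24}=-p_{13}$, and $p_{23}=p_{14}$, then $p_{12}=0$.
\end{lemma}

\begin{proof}
The Pl\"ucker relation gives $0=p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=p_{12}^2+p_{13}^2+p_{14}^2$.
\end{proof}

\subsection{The action of a loop}

Let $h\colon M\to Y$ be a smooth map into an aspherical manifold, and let $\eta$ be a closed two-form on $Y$. Suppose that $\sigma=h^*\eta+d\lambda$ on $M$. If $\gamma$ is a smooth loop in $M$ and $h\circ\gamma$ bounds a smooth singular disc $D$ in $Y$, we define
\[
 \A(\gamma)=\int_D\eta+\int_\gamma\lambda .
\]
Since $\pi_2(Y)=0$, this does not depend on $D$. Reversing $\gamma$ changes the sign. If $S$ is a singular cylinder in $M$ with $\partial S=\gamma'-\gamma$, then Stokes' theorem gives
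\begin{equation}\label{eq:action}
 \A(\gamma')-\A(\gamma)=\int_S\sigma.
\end{equation}

\section{Energy bounds and a Liouville theorem}\label{sec:energy}

Fix $\varphi\in C_c^\infty(\B(2))$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $\B(1)$. The first lemma needs no bound on distortion.

\begin{lemma}\label{lem:area}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that every continuous map $v\in W^{1,2}(\B(2),N)$ satisfies
\[
 \Bigl|\int\varphi\,v^*\eta_N\Bigr|\leq\varepsilon E(v,\B(2))+C_\varepsilon .
\]
\end{lemma}

\begin{proof}
Otherwise there are maps $v_j$, with energies $E_j$, for which $|\int\varphi\,v_j^*\eta_N|>\varepsilon E_j+j$. The left side is $O(E_j)$, so $E_j\to\infty$.

The forms $E_j^{-1/2}v_j^*e_a$ are closed and bounded in $L^2(\B(2))$. Write them as $dh_{a,j}$, where $h_{a,j}$ has mean zero. After passing to a subsequence, $h_{a,j}\to h_a$ weakly in $W^{1,2}$ and strongly in $L^2$. For each $\psi\in C_c^\infty(\B(2))$, we obtain
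\begin{equation}\label{eq:limit}
 \frac1{E_j}\int\psi\,v_j^*e_{ab}=-\int h_{a,j}\,d\psi\wedge dh_{b,j}\longrightarrow\int\psi\,dh_a\wedge dh_b .
\end{equation}
On the other hand,
\[
 \frac1{E_j}\int\psi\,v_j^*d\zeta_i=-\frac1{E_j}\int d\psi\wedge v_j^*\zeta_i=O(E_j^{-1/2}).
\]
By \eqref{eq:structure}, the covectors $dh_1,\dots,dh_4$ satisfy the hypotheses of Lemma \ref{lem:plucker} almost everywhere. Thus $dh_1\wedge dh_2=0$. But \eqref{eq:limit} with $\psi=\varphi$ gives $|\int\varphi\,dh_1\wedge dh_2|\geq\varepsilon$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:liouville}
Let $(X,\omega)$ be a closed symplectic manifold. Suppose that
\begin{equation}\label{eq:class}
 \omega=f_1^*\eta_N+\dots+f_m^*\eta_N+d\lambda
\end{equation}
for smooth maps $f_i\colon X\to N$ and a one-form $\lambda$. Then for each $K\geq1$ there is $C(K)$ such that
\[
 E(u,\B(R/8))\leq C(K)
\]
for all $R>0$ and all $K$-quasiregular curves $u\colon\B(R)\to(X,\omega)$. Moreover, every $K$-quasiregular curve $\C\to(X,\omega)$ is constant.
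\end{theorem}

\begin{proof}
First let $u$ be $K$-quasiregular with finite energy on $\B(2)$. Then $E(u,\B(1))\leq K\int\varphi\,u^*\omega$. We insert \eqref{eq:class} and apply Lemma \ref{lem:area} to each $f_i\circ u$, recalling that $f_i$ is Lipschitz. The exact term satisfies
\[
 \Bigl|\int\varphi\,u^*d\lambda\Bigr|=\Bigl|\int d\varphi\wedge u^*\lambda\Bigr|\leq CE(u,\B(2))^{1/2}.
\]
By Young's inequality and rescaling, for each $\varepsilon>0$ there is $C(\varepsilon,K)$ such that
\begin{equation}\label{eq:doubling}
 E(u,\B(z,r))\leq\varepsilon E(u,\B(z,2r))+C(\varepsilon,K)
\end{equation}
for every $K$-quasiregular curve $u$ on $\B(z,2r)$.

Now let $u$ be defined on $\B(R)$. Call $\B(z,r)$ \emph{admissible} if $\B(z,4r)\subset\B(R/2)$. Let $M$ be the supremum of the energies of $u$ on admissible discs. It is finite, since $M\leq E(u,\B(R/2))$. Every disc $\B(z,2r)$ is covered by $n_0$ discs of radius $r/2$ with centres in $\B(z,2r)$, where $n_0$ is an absolute constant. If $\B(z,r)$ is admissible, so are these discs. Taking $\varepsilon=1/(2n_0)$ in \eqref{eq:doubling} gives $M\leq M/2+C(\varepsilon,K)$. Since $\B(R/8)$ is admissible, the energy bound follows.

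In particular, an entire $K$-quasiregular curve $u$ has finite energy. Put $\varphi_R(z)=\varphi(z/R)$ and $A_R=\B(2R)\setminus\overline{\B(R)}$, so that $E(u,A_R)\to0$ as $R\to\infty$. For a fixed $i$, write $(f_i\circ u)^*e_a=dh_a$ on $\C$, and let $m_R$ be the mean of $h_1$ on $A_R$. The Poincar\'e inequality on $A_R$ gives
\[
 \Bigl|\int\varphi_R\,dh_1\wedge dh_2\Bigr|=\Bigl|\int(h_1-m_R)\,d\varphi_R\wedge dh_2\Bigr|\leq CE(u,A_R).
\]
Also, $|\int\varphi_R\,u^*d\lambda|\leq CE(u,A_R)^{1/2}$. The constants do not depend on $R$. Therefore $E(u,\B(R))\leq K\int\varphi_R\,u^*\omega\to0$, and $u$ is constant.
\end{proof}

\section{Symplectic four-manifolds with prescribed group and class}\label{sec:construction}

In this section we prove Theorem \ref{thm:realization}. We fix $Y$ and $\eta$ as in its statement.

\subsection{Relators of zero action}

\begin{lemma}\label{lem:surface}
There are a closed connected surface $B$ with an area form $\sigma$, a smooth map $h\colon B\to Y$, a one-form $\lambda$ with $\sigma=h^*\eta+d\lambda$, and smooth simple closed curves $\gamma_1,\dots,\gamma_r$ in $B$ such that:
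\begin{enumerate}
\item $h_*\colon\pi_1(B)\to\pi_1(Y)$ is onto, and its kernel is normally generated by the curves $\gamma_j$;
\item $\A(\gamma_j)=0$ for all $j$.
\end{enumerate}
Distinct curves $\gamma_j$ are allowed to intersect.
\end{lemma}

\begin{proof}
Since $\eta$ is not exact, there is a map $h'\colon B'\to Y$ from a closed connected oriented surface with $\int_{B'}h'^*\eta>0$. Taking connected sums with tori that map onto loops, we make $h'_*$ surjective. We may also assume that $h'$ is constant on a disc. Choose distinct points $P,Q$ in the interior of this disc, and an embedded arc $a_0$ in the disc from $P$ to $Q$. As $\pi_1(Y)$ is finitely presented, $\ker h'_*$ is normally generated by finitely many elements $w_1,\dots,w_s\in\pi_1(B',P)$.

For each $l\geq 1$, take an isotopy of $B'$ which fixes $Q$ and moves $P$ around a loop in $B'\setminus\{Q\}$ representing $w_l^{-1}$. It carries $a_0$ to an embedded arc $a_l$ from $P$ to $Q$, and $a_la_0^{-1}$ represents $w_l$.

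Remove discs about $P$ and $Q$, so small that every $a_l$ meets them only in an initial and a terminal segment. Join the two boundary circles by a tube to obtain an oriented surface $B$, and extend $h'$ by a constant over the tube to obtain $h$. Let $b$ be the belt circle of the tube. For $0\leq l\leq s$, close up $a_l$ through the tube to a simple closed curve $\hat a_l$ which crosses $b$ once. Killing $b$ and $\hat a_0$ turns $\pi_1(B)$ into $\pi_1(B')$, and $\hat a_l$ becomes $w_l$. Hence the curves $b,\hat a_0,\dots,\hat a_s$ satisfy (1). All of them are non-separating.

Choose an area form $\sigma$ with $\int_B\sigma=\int_Bh^*\eta$, and write $\sigma=h^*\eta+d\lambda$. Let $\gamma$ be one of our curves. Since $\gamma$ is non-separating, there is a closed one-form $\tau$ with $\int_\gamma\tau=1$. Let $\Phi_t$ be the flow of the vector field $V$ defined by $\sigma(V,\cdot)=\tau$. By \eqref{eq:action},
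\[
 \frac{d}{dt}\A(\Phi_t\gamma)=\int_{\Phi_t\gamma}\tau=1 .
\]
So $\A(\Phi_t\gamma)=0$ for some $t$. We move each curve separately in this way. This gives (2) and preserves (1).
\end{proof}

\subsection{A double cover}

Choose pairwise disjoint short arcs $\delta_1,\dots,\delta_r$ in $B$ such that $\delta_j$ meets $\gamma_j$ exactly once, transversally, and has its endpoints outside $\bigcup_l\gamma_l$. Choose $3r$ pairwise disjoint small closed discs in $B\setminus\bigcup_l\gamma_l$: one around each endpoint, and further discs $\Delta_1,\dots,\Delta_r$ which miss all the arcs $\delta_l$.

Define a finite set $Z$ in the interiors of these discs as follows. In a disc around an endpoint, $Z$ contains that endpoint and one more point lying on no $\delta_l$. In each $\Delta_j$, it contains four points. Since every disc contains an even number of points of $Z$, there is a double cover
\[
 p\colon F\to B
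\]
which is branched exactly over $Z$ and trivial outside the discs. The surface $F$ is connected. Let $\iota$ be the deck involution. Each $\gamma_j$ has two disjoint lifts, $\tilde\gamma_j$ and $\iota\tilde\gamma_j$.

We next normalize the data near $Z$. By a homotopy supported in the discs, we make $h$ constant near each point of $Z$. By the homotopy formula, we can change $\lambda$ inside the discs so that $\sigma=h^*\eta+d\lambda$ still holds. At each point of $Z$, take polar coordinates in which $\sigma=\rho\,d\rho\wedge d\vartheta$. Adding an exact form supported in the discs, we arrange that $\lambda=\frac12\rho^2d\vartheta$ near the point. These changes do not affect the conclusions of Lemma \ref{lem:surface}.

Give $F$ the smooth structure in which $p$ is a local diffeomorphism away from $p^{-1}(Z)$, and is given in polar coordinates by $(\rho,\vartheta)\mapsto(\rho,2\vartheta)$ near $p^{-1}(Z)$. The pullbacks of $\sigma$, $\lambda$, and $h$ then extend smoothly to all of $F$. We denote them by $\sigma_F$, $\lambda_F$, and $h_F$. They are $\iota$-invariant, $\sigma_F$ is an area form, and $\sigma_F=h_F^*\eta+d\lambda_F$. Near each fixed point, $\iota$ is the rotation by $\pi$, the map $h_F$ is constant, and $\lambda_F=\rho^2d\vartheta$.

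In $\Delta_j$, join the first point of $Z$ to the second, and the second to the third, by embedded arcs. Choose them to be radial near their ends, to have interiors disjoint from $Z$, and to meet only at the second point. Their preimages are smooth circles $c_j,d_j\subset F$ which meet once, transversally. The set $p^{-1}(\delta_j)$ is also a topological circle. On each of these three circles, $\iota$ acts as a reflection.

\subsection{The model manifold}

Let $\iota$ act diagonally on $F\times F$, and put $O=(F\times F)/\iota$. The forms $\sigma_F\oplus\sigma_F$ and $\lambda_F\oplus\lambda_F$ and the map $h_F\times h_F$ descend to $O$. The singular points of $O$ are isolated and modelled on $\R^4/\{\pm1\}$. Near them the map is constant, and the one-form is a multiple of the radial Liouville form.

Up to a constant factor, the standard contact form on $\R P^3$ is the canonical form on the unit cotangent bundle of the round sphere $\Sph^2$. So a punctured neighbourhood of each singular point, with its one-form, is identified with a neighbourhood of the zero section in $T^*\Sph^2$ from which the zero section has been removed. Inserting the zero sections, we obtain a closed connected symplectic four-manifold $(X_0,\omega_0)$, a smooth map $f_0\colon X_0\to Y\times Y$, and a one-form $\lambda_0$ with
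\begin{equation}\label{eq:model}
 \omega_0=f_0^*(\eta\oplus\eta)+d\lambda_0 .
\end{equation}

Let $\kappa\colon X_0\to O$ collapse the zero sections. Both $T^*\Sph^2$ and the cone over $\R P^3$ are simply connected. By van Kampen's theorem,
\begin{equation}\label{eq:kappa}
 \kappa_*\colon\pi_1(\kappa^{-1}U)\to\pi_1(U)\quad\text{is an isomorphism}
\end{equation}
for each connected open set $U\subset O$ containing the singular points.

\begin{lemma}\label{lem:pi1}
The natural map $X_0\to B\times B$ induces an isomorphism of fundamental groups.
\end{lemma}

\begin{proof}
By \eqref{eq:kappa}, it suffices to consider $O$. We use Armstrong's theorem \cite{Armstrong}: if a group acts properly discontinuously on a simply connected manifold, then the fundamental group of the orbit space is the quotient of the group by the subgroup generated by the elements with a fixed point.

Let $\widetilde F$ be the universal cover of $F$, and let $\Lambda$ be the group of all lifts of $\mathrm{id}_F$ and $\iota$. Call these lifts even and odd, respectively. Let $I\neq\emptyset$ be the set of non-trivial elements of $\Lambda$ with a fixed point. It consists of odd involutions, and $\pi_1(B)=\Lambda/\langle I\rangle$.

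We have $O=(\widetilde F\times\widetilde F)/\Lambda'$, where $\Lambda'\subset\Lambda\times\Lambda$ consists of the pairs of equal parity. The non-trivial elements of $\Lambda'$ with a fixed point form the set $I\times I$. For $s,s',t\in I$, we have $(s,t)(s',t)=(ss',1)$ and $(t,s)(t,s')=(1,ss')$. It follows that
\[
 \langle I\times I\rangle=\Lambda'\cap(\langle I\rangle\times\langle I\rangle).
\]
Finally, $\Lambda'$ maps onto $(\Lambda/\langle I\rangle)^2$, because $I$ contains odd elements. Hence $\pi_1(O)=\Lambda'/\langle I\times I\rangle\to\pi_1(B)^2$ is an isomorphism.
\end{proof}

For $1\leq j\leq r$, let $T_j$ and $T_{r+j}$ be the images in $O$ of $\tilde\gamma_j\times c_j$ and $c_j\times\tilde\gamma_j$. Since $\tilde\gamma_j\cap\iota\tilde\gamma_j=\emptyset$, these are embedded tori in the smooth part of $O$. We regard them as Lagrangian tori in $X_0$. They are pairwise disjoint, because they lie over the pairwise disjoint subsets $\gamma_j\times\Delta_j$ and $\Delta_j\times\gamma_j$ of $B\times B$.

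Let $\ell_j\subset T_j$ and $\ell_{r+j}\subset T_{r+j}$ be the images of $\tilde\gamma_j\times\{\mathrm{pt}\}$ and $\{\mathrm{pt}\}\times\tilde\gamma_j$. By Lemmas \ref{lem:surface} and \ref{lem:pi1}, the homomorphism $(f_0)_*$ is onto, and its kernel is normally generated by $\ell_1,\dots,\ell_{2r}$. Moreover, the action defined by \eqref{eq:model} satisfies
\begin{equation}\label{eq:zero}
 \A(\ell_j)=0\qquad\text{for }1\leq j\leq2r.
\end{equation}

\begin{lemma}\label{lem:meridian}
The inclusion $X_0\setminus\bigcup_jT_j\to X_0$ induces an isomorphism of fundamental groups.
\end{lemma}

\begin{proof}
The induced map is onto, and its kernel is normally generated by the meridians of the tori. By \eqref{eq:kappa}, it suffices to contract each meridian in $O\setminus\bigcup_lT_l$. By symmetry, we may assume that $j\leq r$.

The involution acts on the torus $p^{-1}(\delta_j)\times d_j$ by a reflection in each factor. Its quotient $S_j\subset O$ is therefore a topological two-sphere. It lies over $\delta_j\times\Delta_j$. Since $\Delta_j$ misses the other discs $\Delta_l$ and all the curves $\gamma_l$, the sphere $S_j$ misses every torus other than $T_j$.

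The torus $p^{-1}(\delta_j)\times d_j$ meets the preimage $(\tilde\gamma_j\cup\iota\tilde\gamma_j)\times c_j$ of $T_j$ transversally in two points, which are exchanged by $\iota$. So $S_j$ meets $T_j$ transversally in one point. Removing a small disc about that point from $S_j$ leaves the required null-homotopy.
\end{proof}

\subsection{Surgery}

\begin{proof}[Proof of Theorem \ref{thm:realization}]
We perform a Luttinger surgery on each pair $(T_j,\ell_j)$, in disjoint neighbourhoods and in the form given in \cite{ADK}. We describe one surgery and omit the index.

By the Lagrangian neighbourhood theorem, $T$ has a neighbourhood $V=\T^2\times(-a,a)^2$ with coordinates $(x_1,x_2,y_1,y_2)$ such that $T=\{y=0\}$, the loop $\ell$ is an $x_1$-circle, and
\[
 \omega_0=d\theta,\qquad\theta=y_1\,dx_1+y_2\,dx_2 .
\]
Put $W=\T^2\times[-a/2,a/2]^2$. Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-a/4]$ and to $1$ on $[a/4,\infty)$, with $\chi'$ even. Define $\Psi\colon V\setminus W\to V\setminus W$ by
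\[
 \Psi(x,y)=\begin{cases}(x_1+\chi(y_1),x_2,y)&\text{if }y_2>0,\\ (x,y)&\text{if }y_2\leq0.\end{cases}
\]
This is a diffeomorphism, because $\chi(y_1)$ is an integer for $|y_1|\geq a/4$. We have
\begin{equation}\label{eq:exact}
 \Psi^*\theta=\theta+dG,
\end{equation}
where $G=\int_{-\infty}^{y_1}t\chi'(t)\,dt$ for $y_2>0$ and $G=0$ otherwise. The function $G$ is smooth on $V\setminus W$, since $\chi'$ is even.

Remove $W$ from $X_0$ and glue in a new copy $V'$ of $V$, identifying each point $z$ of the copy of $V\setminus W$ with $\Psi(z)\in X_0$. By \eqref{eq:exact}, the gluing is symplectic. After all $2r$ surgeries, we have a closed connected symplectic manifold $(X,\omega)$.

\emph{The fundamental group.} Let $P=\T^2\times\{|y|\leq3a/4\}\subset V'$, where $|y|$ is the Euclidean norm. Its boundary lies in the gluing region. Let $D=\{\mathrm{pt}\}\times\{|y|\leq3a/4\}$ be a meridian disc of $P$, and let $\mu=\Psi(\partial D)\subset X_0$. The loop $\mu$ is homotopic in $V$ to $\ell^{\pm1}$.

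The piece $P$ is obtained from its boundary by attaching the two-cell $D$, two three-cells, and one four-cell. Together with Lemma \ref{lem:meridian}, this gives
\[
 \pi_1(X)=\pi_1(X_0)/\langle\!\langle\ell_1,\dots,\ell_{2r}\rangle\!\rangle\cong\pi_1(Y\times Y).
\]
Each loop $f_0\circ\mu$ is null-homotopic, and $Y\times Y$ is aspherical. Hence the restriction of $f_0$ to the complement of the pieces $P$ extends to a smooth map $f\colon X\to Y\times Y$, which we take to agree with $f_0$ near each $\partial P$. This map induces the isomorphism above.

\emph{The symplectic class.} The closed form $\xi=\omega-f^*(\eta\oplus\eta)$ equals $d\lambda_0$ outside the pieces $P$ and near their boundaries. The obstruction to extending $\lambda_0$ over $P$ as a primitive of $\xi$ lies in $H^2(P,\partial P;\R)$. Since $H_2(P,\partial P;\R)$ is spanned by $D$, the obstruction is the number
\[
 \int_D\xi-\int_\mu\lambda_0=\int_D\omega-\A(\mu).
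\]
The disc $D$ is Lagrangian, so $\int_D\omega=0$. Next apply \eqref{eq:action} to a homotopy in $V$ from $\ell^{\pm1}$ to $\mu$. Since $\theta$ vanishes on $T$, equations \eqref{eq:zero} and \eqref{eq:exact} give
\[
 \A(\mu)=\int_\mu\theta=\int_{\partial D}(\theta+dG)=0 .
\]
Here the last equality holds because $x$ is constant on $\partial D$. All obstructions vanish, so $\xi$ is exact on $X$.
\end{proof}

\section{The examples and their sharpness}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:realization} to $(N,\eta_N)$. We obtain a symplectic four-manifold $X_4$ which satisfies \eqref{eq:class} and has fundamental group $\Gamma^2$. If $n$ is even, let $X$ be the product of $n/2$ copies of $X_4$.

If $n\geq3$ is odd, consider the product of $(n+1)/2$ copies. Its symplectic form has integral periods. By Donaldson's theorem and its Lefschetz property \cite{Donaldson}, a closed connected integral symplectic manifold of dimension at least six contains a closed connected symplectic submanifold of codimension two whose inclusion induces an isomorphism of fundamental groups. Let $X$ be such a submanifold.

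In both cases, $X$ satisfies \eqref{eq:class} and $\pi_1(X)$ is a power of $\Gamma$. This proves (2), and (1) follows from Theorem \ref{thm:liouville}.

For (3), the growth theorem of Bass \cite{Bass} shows that the volume of a ball $B_R$ in the universal cover is comparable to a fixed power of $R$, for $R\geq1/2$. Let $R\geq1$. Take a cutoff function $0\leq\psi\leq 1$ which is supported in $B_R$, equals one on $B_{R/2}$, and satisfies $|d\psi|\leq4/R$. If $d\beta$ is the lifted form $\tilde\omega$, then
\[
 \vol(B_{R/2})\leq\int\psi\,\tilde\omega^n=-\int d\psi\wedge\beta\wedge\tilde\omega^{n-1}\leq\frac CR\,\vol(B_R)\sup_{B_R}|\beta|.
\]
Hence $\sup_{B_R}|\beta|\geq cR$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:normal}]
The form $\omega$ has comass one in a compatible metric. Thus (1) follows from Theorem \ref{thm:main} (1) and \cite[Theorem 1.2]{IP}.

For (2), let $v\colon\T^2\to N$ be smooth. By \eqref{eq:structure}, the classes $[v^*e_a]\in H^1(\T^2;\R)=\R^2$ satisfy the hypotheses of Lemma \ref{lem:plucker}. Hence $\int v^*\eta_N=0$, and the claim follows from \eqref{eq:class}.
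\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $(X,\omega)$ be the given manifold, and let $X'$ be a finite cover with free abelian fundamental group. By Hopf's exact sequence, $H_2(X';\Z)$ is generated by maps of spheres and tori. Spherical classes are also represented by maps of tori. Since the lift of $\omega$ to $X'$ is not exact, there is a smooth map $u\colon\T^2\to X$ with $\int u^*\omega>0$. Give $\T^2$ an area form with this total area.

The symplectic vector bundle $u^*TX$ has a nowhere vanishing section, so $u$ is covered by a symplectic bundle monomorphism $T\T^2\to TX$. We apply Gromov's $h$-principle \cite[Section 3.4.2]{Gromov86}: in positive codimension, a map which preserves the symplectic class and is covered by such a monomorphism is homotopic to a symplectic immersion. Since $\dim X\geq6$, a small perturbation of this immersion is an embedded symplectic torus. Choose a compatible almost complex structure preserving its tangent bundle. The universal covering of the torus is then a non-constant entire curve.
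\end{proof}

\end{document}
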